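\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\title{\textbf{Existence of the distribution of sojourn times\\ and additive functionals for pseudo-processes of even order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Step}[1]{\par\medskip\noindent$\bullet$ \textbf{Step #1.}}
\DeclareMathOperator{\Tr}{Tr}
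\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
For even $N\ge4$, the pseudo-process $X$ attached to the equation $\partial u/\partial t=(-1)^{1+N/2}\partial^Nu/\partial x^N$ is not carried by any measure of finite variation on paths. We prove that, for every bounded Borel function $V$, the couple $(\int_0^tV(X(s))\dd s,X(t))$ nevertheless has a true signed distribution, with total variation bounded by a constant depending only on $N$. This covers the sojourn time in any Borel set. The estimate has a Gaussian form and extends to symmetric elliptic operators with measurable coefficients. It does not extend to two functionals: the sojourn times in a generic pair of sets have no joint distribution of finite variation under the pseudo-bridge. The main tool is a new version of Stahl's theorem (the former BMV conjecture) for matrix elements and for non-self-adjoint operators.
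\end{abstract}

\begin{small}
\noindent\textbf{Keywords:} pseudo-process, sojourn time, Feynman--Kac formula, total variation, Stahl's theorem.

\noindent\textbf{AMS Subject Classification:} Primary 60G20; Secondary 35K25, 47D08, 60J55.
\end{small}

\section{Introduction}

Fix an even integer $N=2m$ and let $p(t;x)$ be the fundamental solution of
\begin{equation}\label{EDP}
\frac{\partial u}{\partial t}=(-1)^{m+1}\frac{\partial^Nu}{\partial x^N}.
\end{equation}
Using $p$ as a transition density, one obtains the finite-dimensional distributions of the pseudo-process $X$ of Krylov \cite{kry} and Hochberg \cite{hoch}. For $N\ge4$ the kernel changes sign, so that $\rho=\int|p(t;x)|\dd x>1$. The distribution of $n$ observations of $X$ has total variation $\rho^n$. Hence there is no underlying measure on paths, and a functional of the whole path need not have a distribution at all. For example, the place where $X$ first overshoots a level is described by derivatives of Dirac masses (Nishioka \cite{nish}, Lachal \cite{2007}).

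We are interested in the additive functionals
$$
T_V(t)=\int_0^tV(X(s))\dd s,
$$
where $V$ is a bounded real Borel function. If $V$ is the indicator function of a set, this is the sojourn time in that set. The Feynman--Kac formula defines the characteristic function of $T_V(t)$, and through it a Schwartz distribution. The basic question is whether this distribution is a measure.

For a half-line, the answer can be read off explicit formulas. Krylov \cite{kry} found the arcsine law. Further cases and conditioned versions are due to Hochberg and Orsingher \cite{ho}, Nikitin and Orsingher \cite{no} and Lachal \cite{2003}. Cammarota and Lachal \cite{cl1,cl2} computed the joint distribution with $X(t)$, and Beghin and Orsingher \cite{bo} computed the distribution of the local time. These works rely on Spitzer's identity or on solving a differential equation with piecewise constant coefficients. The calculations become difficult already for a bounded interval (see the survey \cite{survey}), and we know of no existence result for a general set. The broader question of which observables of $X$ carry a true measure was also raised, for paths modulo reparametrization, by Levin and Lyons \cite{ll}.

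We answer the question for all additive functionals. For every $V$, the pseudo-distribution
$$
\mu_{t,x,y}(\mathrm{d}s)=\mathbb{P}_x\{T_V(t)\in\mathrm{d}s,\,X(t)\in\mathrm{d}y\}/\mathrm{d}y
$$
is a finite signed measure, and
\begin{equation}\label{intro}
|\mu_{t,x,y}|(\R)\le\frac{C}{t^{1/N}}\exp\bigg(\!-c\,\Big(\frac{|x-y|^N}{t}\Big)^{\frac1{N-1}}\bigg),
\end{equation}
where $C,c>0$ depend on $N$ only. Thus the measure obeys the same Gaussian bound as its total mass $p(t;x-y)$, however irregular $V$ may be. In contrast, two sojourn times need not have a joint distribution.

Our method comes from matrix analysis. Stahl \cite{stahl} proved the conjecture of Bessis, Moussa and Villani \cite{bmv}: for Hermitian matrices $A$ and $B$, the function $\xi\mapsto\Tr e^{-A-i\xi B}$ is the Fourier transform of a positive measure. See also Eremenko \cite{erem} and Hein\"avaara \cite{hein}. This concerns traces, whereas we need individual matrix elements. Those are Fourier transforms of complex measures (Katsnelson \cite{kats}), but expanding the exponential only gives a bound exponential in $\|A\|$, which is useless for a differential operator. We obtain a bound that involves neither $B$ nor $\|A\|$ and that survives non-self-adjoint perturbations of lower order. This last feature allows us to localize in space with the exponential weights of Davies \cite{dav1}. Odd orders, for which $\rho=\infty$ and \eqref{intro} fails even for $V=0$, are not considered.

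The plan is the following.
\begin{itemize}
\item Section~\ref{sec-set} fixes the notation.
\item Section~\ref{sec-trace} represents $\Tr e^{-tA-i\xi B}$ as a Fourier transform for an arbitrary complex matrix $A$.
\item Section~\ref{sec-var} bounds the total variation of the corresponding measure. Theorems~\ref{th-trace} and~\ref{th-element} are the announced extensions of Stahl's theorem.
\item Section~\ref{sec-main} contains the main result, Theorem~\ref{th-main}, which includes \eqref{intro}. Two limit theorems follow from it.
\item Section~\ref{sec-two} proves the negative result for two sojourn times, Theorem~\ref{th-two}.
\item The appendix (Section~\ref{sec-app}) recalls an approximation lemma for semigroups.
\end{itemize}

\section{Settings}\label{sec-set}

\subsection{Operators and pseudo-distributions}

Scalar products are linear in their first argument, and $\|\cdot\|$ is the Hilbert norm or the related operator norm.

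\begin{defi}
For $\varphi:\R^k\to\C$, let $\|\varphi\|_\F$ be the total variation of the complex measure $\mu$ such that $\varphi(\xi)=\int e^{-i\xi\cdot s}\mu(\mathrm{d}s)$. If there is no such measure, set $\|\varphi\|_\F=\infty$.
\end{defi}

This norm is always taken in the variable $\xi$. It dominates $\sup|\varphi|$ and is invariant under invertible linear changes of variable. Weak-$*$ compactness of bounded sets of measures gives the following property.
\begin{itemize}
\item[(F)] If $\|\varphi_n\|_\F\le M$ and $\varphi_n\to\varphi$ almost everywhere, then $\varphi$ coincides almost everywhere with a continuous function of norm at most $M$.
\end{itemize}

We work in $\R^d$, $d\ge1$. Let $\W=W^{m,2}(\R^d)$ be the Sobolev space and write $\|\nabla^ju\|=\|(-\Delta)^{j/2}u\|$. Consider on $\W$ a form
\begin{equation}\label{form}
Q(u,v)=\sum_{|\alpha|=|\beta|=m}\int_{\R^d}a_{\alpha\beta}\,\partial^\beta u\,\overline{\partial^\alpha v}\dd x,
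\qquad a_{\alpha\beta}=\overline{a_{\beta\alpha}},\quad|a_{\alpha\beta}|\le\frac1\kappa,\quad Q(u,u)\ge\kappa\|\nabla^mu\|^2,
\end{equation}
with measurable coefficients and $\kappa>0$. Let $L$ be the associated self-adjoint operator and set
$$
U_t(\xi)=e^{-t(L+i\xi V)}.
$$
Equation~\eqref{EDP} corresponds to $d=1$ and $L=(-\Delta)^m$. By Duhamel's formula, $U_{t/2}(\xi)$ and its adjoint map $L^2$ into $\W$, and they depend continuously on $\xi$ in the norm of such maps. If $d<N$, Sobolev's embedding then shows that $U_t(\xi)$ has a kernel $p_{\xi V}(t;x,y)$ which is continuous in $(\xi,x,y)$.

For $L=(-\Delta)^m$, this kernel is the characteristic function used in the literature (see \cite{survey}):
\begin{equation}\label{sampled}
p_{\xi V}(t;x,y)=\lim_{n\to\infty}\E_x\Big[e^{-i\xi\frac tn\sum_{j=0}^{n-1}V(X(jt/n))},\,X(t)\in\mathrm{d}y\Big]\big/\mathrm{d}y.
\end{equation}
Indeed, with $(t_0,x_0)=(0,x)$ and $(t_{k+1},x_{k+1})=(t,y)$, iterating Duhamel's formula gives Kac's series
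\begin{equation}\label{kac}
p_{\xi V}(t;x,y)=\sum_{k\ge0}(-i\xi)^k\int_{0<t_1<\dots<t_k<t}\int_{\R^{dk}}\prod_{j=1}^{k+1}p(t_j-t_{j-1};x_j-x_{j-1})\prod_{j=1}^kV(x_j)\dd x_j\dd t_j.
\end{equation}
One of the time gaps is at least $t/(k+1)$, so the inner integral is bounded by $(\rho\|V\|_\infty)^kp(\frac t{k+1};0)$. Writing the exponential in \eqref{sampled} as $\prod_j[1+(e^{-i\xi\frac tnV(X(jt/n))}-1)]$ and expanding gives Riemann sums for these integrals, with the same bound.

\subsection{Subordinate forms and matrix pencils}

Fix $\theta\in(0,1]$ and $q>0$. Let $H\ge1$ be a self-adjoint operator. We use the same letter for an operator and for its sesquilinear form. For a form $E$ on the form domain of $H$, and for a vector $f$, set
\begin{equation}\label{brackets}
[E]=\sup_{\|u\|=1}\frac{|E(u,u)|}{H(u,u)^{1-\theta}},\qquad
[f]=\sup_{\|u\|=1}\frac{|\langle u,f\rangle|}{H(u,u)^{(1-\theta)/2}},\qquad Z=\Tr H^{-q}.
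\end{equation}
We have $[I]\le1$ and $|E(u,u)|\le[E]\,H(u,u)$. If $E=E_1+iE_2$ with $E_1=\Re E$ and $E_2=\Im E$ Hermitian, then $[E_1],[E_2]\le[E]$.

Now let $D$ be an invertible Hermitian $n\times n$ matrix. For a complex matrix $A$, denote by $\zeta_1,\dots,\zeta_n$ the eigenvalues of $D^{-1}A$ and set
$$
J(A,D)=\sum_j|\Im\zeta_j|.
$$
This is a continuous function of $A$. It vanishes when $A$ is Hermitian and definite.

Let $\D$ be the open set of matrices whose numerical range $\{\langle Au,u\rangle:\|u\|=1\}$ does not contain $0$. The numerical range is convex, so for $A\in\D$ there is $\eta\in\C$ with $\Re(\eta A)>0$. If $Au=\zeta Du$ and $u\ne0$, then $\langle Au,u\rangle=\zeta\langle Du,u\rangle$. Hence $\Re(\eta\zeta)$ is non-zero and has the sign of $\langle Du,u\rangle$, for any such $\eta$. Therefore
$$
\Phi(A,D)=\sum_j\sgn(\Re(\eta\zeta_j))\,\zeta_j
$$
is well defined on $\D$. It is holomorphic in $A$, because $\eta$ can be kept fixed locally and no eigenvalue meets the line $\Re(\eta\zeta)=0$. The definition gives
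\begin{equation}\label{Phi}
|\Phi(A,D)|\le n\|D^{-1}\|\|A\|,\qquad\Phi(A^*,D)=\overline{\Phi(A,D)},\qquad|\Im\Phi(A,D)|\le J(A,D).
\end{equation}
When $\Im A>0$, the choice $\eta=-i$ shows that $\Im\Phi(A,D)=J(A,D)$.

\section{Inverting the trace with respect to $\xi$}\label{sec-trace}

In this section $B$ is a Hermitian matrix with spectral projections $P_b$, and we set $A_0=\sum_bP_bAP_b$.

\begin{prop}\label{prop-inv}
For any complex matrix $A$, any $t>0$ and any $\xi\in\R$,
\begin{equation}\label{inv1}
\Tr e^{-tA-i\xi B}=\Tr e^{-tA_0-i\xi B}+\int_\R e^{-i\xi s}\omega_t(s)\dd s,
\end{equation}
where $\omega_t$ is integrable and is given almost everywhere by
\begin{equation}\label{inv2}
\omega_t(s)=\frac{t^2}{4\pi i}\oint e^{-tz}\,\Phi(A-z,B-s)\dd z.
\end{equation}
The contour winds once counterclockwise around the numerical range of $A$.
\end{prop}

\begin{proof}
\leavevmode
\Step{1} Expanding in powers of $t$, we get
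$$
\Tr e^{-tA-i\xi B}=\sum_{k\ge0}(-t)^k\sum_{b_0,\dots,b_k}\Tr(P_{b_0}AP_{b_1}\cdots AP_{b_k})\int e^{-i\xi(\tau_0b_0+\dots+\tau_kb_k)}\dd\tau,
$$
where the integral is over the simplex $\{\tau_j\ge0,\ \sum\tau_j=1\}$, of volume $1/k!$. The terms in which all the $b_j$ are equal add up to $\Tr e^{-tA_0-i\xi B}$. Any other non-zero term has $b_0=b_k$, so $k\ge2$. In such a term $\sum\tau_jb_j$ is not constant on the simplex, so it maps $\mathrm{d}\tau$ to a measure with a density. This proves \eqref{inv1} with
$$
\omega_t=\sum_{k\ge2}t^k\gamma_k,\qquad\|\gamma_k\|_{L^1}\le M^k/k!,
$$
for some $M\ge\|A\|$. For almost every $s$ the series $\sum k!\,|\gamma_k(s)|(2M)^{-k}$ converges. For these $s$ and $w>2M$, we can set
\begin{equation}\label{G}
G(w,s)=\int_0^\infty e^{-wt}\omega_t(s)\,\frac{\mathrm{d}t}{t^2}=\sum_{k\ge2}(k-2)!\,\gamma_k(s)\,w^{1-k}.
\end{equation}

\Step{2} Fix $w>2M$ and $s$ outside the spectrum of $B$, and put $D=B-s$. Consider
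\begin{align}
\ell(\xi)&=\int_0^\infty e^{-wt}\big(\Tr e^{-t(A+i\xi D)}-\Tr e^{-t(A_0+i\xi D)}\big)\frac{\mathrm{d}t}t\nonumber\\
&=\int_0^\infty e^{-wt}\,\frac{\mathrm{d}t}t\int_\R e^{it\xi(s-\sigma)}\omega_t(\sigma)\dd\sigma.\label{ell}
\end{align}
By \eqref{ell}, the function $\ell$ is continuous and tends to $0$ at $\pm\infty$. Let $\zeta_j$ and $\zeta_j^0$ be the eigenvalues of $D^{-1}(A+w)$ and $D^{-1}(A_0+w)$. None of them lies on the imaginary axis. Frullani's integral gives
$$
e^{\ell(\xi)}=\frac{\det(A_0+w+i\xi D)}{\det(A+w+i\xi D)}=\prod_j\frac{\zeta_j^0+i\xi}{\zeta_j+i\xi}.
$$
Since $\sum\zeta_j=\sum\zeta^0_j$, we have $\ell(\xi)=O(\xi^{-2})$. Moreover, for $\xi>0$ and with principal logarithms,
$$
\ell(\xi)+\ell(-\xi)=\sum_j\Big[\log\big(1+(\zeta_j^0/\xi)^2\big)-\log\big(1+(\zeta_j/\xi)^2\big)\Big].
$$
The formula $\int_0^\infty\log(1+\zeta^2/\xi^2)\dd\xi=\pi\zeta\sgn(\Re\zeta)$ then yields
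\begin{equation}\label{intell}
\frac1{2\pi}\int_\R\ell(\xi)\dd\xi=\frac12\big[\Phi(A_0+w,D)-\Phi(A+w,D)\big].
\end{equation}

\Step{3} Let $g_\varepsilon$ be the centered Gaussian density of variance $\varepsilon^2$. By \eqref{ell},
$$
\frac1{2\pi}\int_\R e^{-\varepsilon^2\xi^2/2}\ell(\xi)\dd\xi=\int_0^\infty e^{-wt}(g_{\varepsilon/t}*\omega_t)(s)\,\frac{\mathrm{d}t}{t^2}.
$$
As $\varepsilon\to0$, the right-hand side tends to $G(w,\cdot)$ in $L^1(\mathrm{d}s)$. So, for almost every $s$, the series \eqref{G} equals the right-hand side of \eqref{intell} for all rational $w>2M$, and then for all complex $|w|>2M$. Multiply by $t^2e^{tw}/(2\pi i)$ and integrate over a large circle. The series gives $\omega_t(s)$. The term $\Phi(A_0+w,D)=\Tr(|D|^{-1}(A_0+w))$ is affine in $w$ and gives zero. Putting $z=-w$, we obtain \eqref{inv2}.
\end{proof}

\begin{cor}\label{cor-J}
If $A$ is Hermitian, with negative part $A_-\ge0$, then
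\begin{equation}\label{Jbound}
\int_\R J(A,B-s)\dd s\le2\pi\Tr A_-.
\end{equation}
\end{cor}

\begin{proof}
Flatten the contour in \eqref{inv2} onto the real axis. For real $h$, by \eqref{Phi} and the sentence following it, $\Phi(A-h+i\varepsilon,D)-\Phi(A-h-i\varepsilon,D)\to2iJ(A-h,D)$ as $\varepsilon\downarrow0$. Thus
\begin{equation}\label{stahl}
\omega_t(s)=\frac{t^2}{2\pi}\int_\R e^{-th}J(A-h,B-s)\dd h.
\end{equation}
Take $\xi=0$ in \eqref{inv1} and use $\Tr e^{-tA}=t^2\int e^{-th}\Tr(A-h)_-\dd h$. By uniqueness of Laplace transforms, for almost every $h$,
$$
\frac1{2\pi}\int_\R J(A-h,B-s)\dd s=\Tr(A-h)_--\Tr(A_0-h)_-\le\Tr(A-h)_-.
$$
Let $h\to0$ and apply Fatou's lemma.
\end{proof}

\begin{rem}
The Hermitian case of this section is not new. The positivity of \eqref{stahl} is Stahl's theorem, and contour formulas for the density go back to \cite{stahl,erem}. Its expression through $J$ is due to Hein\"avaara \cite{hein}. The comparison with $A_0$ is studied in \cite{dlv}, and traces of holomorphically selected spectral parts, similar to $\Phi$, are used in \cite{prt}. We gave a proof because we need complex matrices $A$.
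\end{rem}

\begin{ex}
For $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$, we find $J(A,B-s)=2\,\ind_{(0,1)}(s)/\sqrt{s(1-s)}$. This is $2\pi$ times the arcsine density, and \eqref{Jbound} is an equality.
\end{ex}

\section{Estimating the total variation}\label{sec-var}

We use the notation \eqref{brackets}. In this section $C$ denotes constants depending only on $\theta$ and $q$. In particular, they do not depend on $B$ or on the size of the matrices.

\subsection{The case of the trace}

\begin{teo}\label{th-trace}
Let $H\ge1$ and $B$ be Hermitian matrices, and let $E$ be a complex matrix with $[E]\le1/8$. Then, for $t\ge1$,
$$
\big\|\Tr e^{-t(H+E)-i\xi B}\big\|_\F\le C\,t\,Z.
$$
\end{teo}

\begin{proof}
Fix an integer $k>1+(q+1)/\theta$. For $s$ outside the spectrum of $B$, let $\Pi_s$ be the Taylor polynomial of degree $k-1$ at $0$ of the holomorphic function $Y\mapsto\Phi(H+Y,B-s)$. Whenever $H+Y\in\D$, set
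$$
R(Y;s)=\Phi(H+Y,B-s)-\Pi_s(Y).
$$
We first bound $R$ in $L^1(\mathrm{d}s)$ when $Y$ is a complex multiple of a Hermitian matrix. We then reach the matrices needed in \eqref{inv2} by averaging.

\Step{1} Let $\Gamma=(-\infty,-1]\cup[1,\infty)$. We claim that, for $Y$ Hermitian with $[Y]\le1$ and $\zeta\in\C\setminus\Gamma$,
\begin{equation}\label{step1}
\int_\R|R(\zeta Y;s)|\dd s\le\frac{CZ\,|\zeta|^k}{\dist(\zeta,\Gamma)}.
\end{equation}
For $u\neq0$ the ratio $Y(u,u)/H(u,u)$ lies in $[-1,1]$, so $H+\zeta Y\in\D$. For fixed $s$, the function $\zeta^{-k}R(\zeta Y;s)$ is therefore holomorphic on $\C\setminus\Gamma$. By \eqref{Phi}, it is $O(1/(1+|\zeta|))$. Apply Cauchy's formula on the boundary of $\{\dist(\cdot,\Gamma)>\varepsilon\}$ and let $\varepsilon\to0$. The polynomial has no jump across $\Gamma$, while for $r\in\Gamma$, again by \eqref{Phi},
$$
\limsup_{\varepsilon\to0}\big|\Phi(H+(r+i\varepsilon)Y,B-s)-\Phi(H+(r-i\varepsilon)Y,B-s)\big|\le2J(H+rY,B-s).
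$$
It follows that
$$
|R(\zeta Y;s)|\le\frac{|\zeta|^k}\pi\int_\Gamma\frac{J(H+rY,B-s)}{|r|^k\,|r-\zeta|}\dd r.
$$
We integrate in $s$ and use Corollary~\ref{cor-J}:
\begin{equation}\label{disp}
\int_\R|R(\zeta Y;s)|\dd s\le\frac{2|\zeta|^k}{\dist(\zeta,\Gamma)}\int_\Gamma\Tr(H+rY)_-\,\frac{\mathrm{d}r}{|r|^k}.
\end{equation}
Put $M=(2|r|)^{1/\theta}$. For $h>0$ we have $|r|h^{1-\theta}=\frac12M^\theta h^{1-\theta}\le\frac12(M+h)$. Hence $H+rY\ge\frac12(H-M)$, and the min-max principle gives
$$
\Tr(H+rY)_-\le\tfrac12\Tr(H-M)_-\le\tfrac12M^{q+1}Z.
$$
By the choice of $k$, the last integral in \eqref{disp} is at most $CZ$. This proves \eqref{step1}.

\Step{2} Let $Y_1,Y_2$ be Hermitian, with $[Y_1]\le b$ for some $b\ge1$ and $[Y_2]\le1/8$. We claim that
\begin{equation}\label{step2}
\int_\R\big|R\big((1\pm i)(Y_1+iY_2);s\big)\big|\dd s\le CZ\,b^{k+1}.
\end{equation}
Since $R(Y^*;s)=\overline{R(Y;s)}$, it is enough to treat the sign $+$. For $\Im\tau\ge0$, set
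$$
w(\tau)=\frac4{2-i-\tau},\qquad Y(\tau)=w(\tau)(Y_1+\tau Y_2),
$$
so that $Y(i)=(1+i)(Y_1+iY_2)$. We have
$$
\Im\,\frac{H+Y(\tau)}{w(\tau)}=-\frac{1+\Im\tau}4\,H+(\Im\tau)\,Y_2<0,
$$
and thus $H+Y(\tau)\in\D$. The matrices $Y(\tau)$ stay bounded. So, for fixed $s$, the function $R(Y(\tau);s)$ is holomorphic and bounded on the closed upper half-plane. Poisson's formula gives
\begin{equation}\label{poisson}
R(Y(i);s)=\frac1\pi\int_\R R(Y(\tau);s)\,\frac{\mathrm{d}\tau}{1+\tau^2}.
\end{equation}
For real $\tau$, we can write $Y(\tau)=\zeta Y$ with $Y$ Hermitian, $[Y]\le1$ and $\zeta=w(\tau)(b+|\tau|/8)$. Put $\nu=|2-i-\tau|\ge1$. Then $|\tau|\le\nu+2$ and
$$
|\zeta|\le\frac12+\frac{5b}\nu\le6b,\qquad|\Im\zeta|=\frac{|\zeta|}\nu.
$$
If $|\zeta|\le3/4$, then $\dist(\zeta,\Gamma)\ge1/4$. Otherwise $\nu\le20b$, and $\dist(\zeta,\Gamma)\ge|\Im\zeta|\ge3/(80b)$. In both cases \eqref{step1} gives $\int|R(Y(\tau);s)|\dd s\le CZb^{k+1}$. Inserting this into \eqref{poisson} proves \eqref{step2}.

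\Step{3} Apply Proposition~\ref{prop-inv} to $A=H+E$. The numerical range of $A$ lies in $\{h(1+\eta):h\ge1,\ |\eta|\le1/8\}$. The contour in \eqref{inv2} can therefore be deformed into the two rays $z=(1\pm i)r$, $r\ge0$. The function $\Pi_s(E-z)$ is a polynomial in $z$ and contributes zero, so we may replace $\Phi(A-z,B-s)$ by $R(E-z;s)$. On the rays,
$$
E-z=(1\pm i)\Big(\frac E{1\pm i}-r\Big),
$$
and \eqref{step2} applies with $b=1+r$. Consequently, for $t\ge1$,
$$
\|\omega_t\|_{L^1}\le CZt^2\int_0^\infty e^{-tr}(1+r)^{k+1}\dd r\le CtZ.
$$

It remains to bound the first term on the right of \eqref{inv1}. In each eigenspace of $B$, choose an orthonormal basis in which $A_0$ is triangular. This gives an orthonormal basis $(u_j)$ with $Bu_j=b_ju_j$ and $\Tr e^{-tA_0-i\xi B}=\sum_je^{-tA(u_j,u_j)}e^{-i\xi b_j}$. By Jensen's inequality, the norm of this sum is at most
$$
\sum_je^{-\frac78H(u_j,u_j)}\le\Tr e^{-\frac78H}\le CZ.
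$$
This completes the proof.
\end{proof}

\begin{rem}
An average of Hermitian directions against the Cauchy density, as in \eqref{poisson}, is used in another context by An, Liu and Lin \cite{all}.
\end{rem}

\subsection{The case of matrix elements}

\begin{teo}\label{th-element}
Let $H\ge1$ be a self-adjoint operator on a Hilbert space, with $Z<\infty$. Let $E$ be a form with $[E]\le1/16$, and let $B$ be bounded and self-adjoint. Then, for $t\ge1$ and all vectors $f,g$,
\begin{equation}\label{element}
\big\|\langle e^{-t(H+E)-i\xi B}f,g\rangle\big\|_\F\le C\,Z\,[f]\,[g].
\end{equation}
\end{teo}

\begin{proof}
Assume first that the dimension is finite and that $f,g\neq0$. The matrix $F:u\mapsto\langle u,g\rangle f$ satisfies $[F]\le[f][g]$, and
$$
\frac{\mathrm{d}}{\mathrm{d}\varepsilon}\Tr e^{-t(H+E+\varepsilon F)-i\xi B}\Big|_{\varepsilon=0}=-t\,\langle e^{-t(H+E)-i\xi B}f,g\rangle.
$$
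Theorem~\ref{th-trace} applies for $|\varepsilon|=1/(16[f][g])$, and Cauchy's formula on this circle gives \eqref{element}.

In general, $H+E$ is a closed sectorial form, because $|E(u,u)|\le H(u,u)/16$. Restrict all the forms to the span of the first $n$ eigenvectors of $H$, and project $f$ and $g$ onto it. None of $Z$, $[E]$, $[f]$, $[g]$ increases. By Remark~\ref{rem-gal}, the corresponding matrix elements converge for each $\xi$ to the one in \eqref{element}, which is continuous in $\xi$. We conclude by (F).
\end{proof}

\begin{ex}
Take $\theta=q=t=1$, $E=0$ and $H=1+A$. If $A\ge0$ and $B$ are Hermitian $n\times n$ matrices, every entry of $e^{-A-i\xi B}$ is the Fourier transform of a measure of total variation at most $C\Tr(1+A)^{-1}\le Cn$, with an absolute constant $C$.
\end{ex}

\section{The distribution of an additive functional}\label{sec-main}

From now on, $C$ and $c$ denote positive constants depending only on $N$, $d$ and $\kappa$. We put $N'=N/(N-1)$.

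\subsection{Passing to the whole space}

The operator $L$ has no compact resolvent, so Theorem~\ref{th-element} has to be localized. For $f\in L^2(\R^d)$, set
$$
\|f\|_*=\sup\big\{|\langle u,f\rangle|:u\in\W,\ \|u\|_\W^{1-1/N}\|u\|^{1/N}\le1\big\}\le\|f\|.
$$

\begin{prop}\label{prop-loc}
If $f,g\in L^2(\R^d)$ are supported in the unit balls centered at $y$ and $x$ respectively, then
$$
\|\langle U_1(\xi)f,g\rangle\|_\F\le Ce^{-c|x-y|^{N'}}\|f\|_*\|g\|_*.
$$
\end{prop}

\begin{proof}
The class \eqref{form} is invariant under translations, so we assume $y=0$. We also assume $\|f\|_*=\|g\|_*=1$. For $R\ge1$, let $\Omega_R$ be the open ball of radius $R$ centered at $0$ and $\W_R=W^{m,2}_0(\Omega_R)$. Let $U^R_t$ be the semigroup on $L^2(\Omega_R)$ associated with the restriction of $Q+i\xi V$ to $\W_R$. Fix a smooth real function $\chi_0$ equal to $1$ on $\{|z|\le1/2\}$ and to $0$ on $\{|z|\ge3/4\}$.

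\Step{1} Let $a\ge1$. We say that a form $K$ is of lower order if
\begin{equation}\label{lower}
|K(u,v)|\le C\sum_{j,l\le m,\ j+l<N}a^{N-j-l}\|\nabla^ju\|\|\nabla^lv\|.
\end{equation}
We consider such forms on $\W_R$, and also on $\W_R\oplus\W_{2R}$. In the second case $Q$ and $V$ act on each summand, and $f$ and $g$ are identified with $(f,0)$ and $(0,g)$. We claim that, if $\Omega_R$ contains both supports,
\begin{equation}\label{box}
\big\|\langle e^{-(Q+K+i\xi V)}f,g\rangle\big\|_\F\le CR^de^{Ca^N}.
\end{equation}
To see this, let $M\ge1$ and set
$$
\Lambda=(Ma)^N,\qquad H=1+Q/\Lambda,\qquad E=K/\Lambda,\qquad\theta=1/N,\qquad q=d.
$$
For $\|u\|=1$ and $h=H(u,u)$, interpolation gives $\|\nabla^ju\|\le\|\nabla^mu\|^{j/m}\le C(\Lambda h)^{j/N}$. Therefore
$$
|E(u,u)|\le C\sum_{j+l<N}M^{j+l-N}h^{(j+l)/N}\le\frac CM\,h^{1-1/N}.
$$
We fix $M$ large enough to have $[E]\le1/16$. Since $\|u\|_\W^2\le C\Lambda h$, we also have $[f],[g]\le C\Lambda^{1/2}$. Finally, $\W_{2R}$ embeds in the Sobolev space of a torus of side $5R$. The min-max principle then gives
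$$
Z\le2\sum_{n\in\mathbb{Z}^d}\Big(1+c\,\frac{|n|^N}{(Ra)^N}\Big)^{-d}\le C(Ra)^d.
$$
As $e^{-(Q+K+i\xi V)}=e^\Lambda e^{-\Lambda(H+E)-i\xi V}$, Theorem~\ref{th-element} with $t=\Lambda$ proves \eqref{box}.

\Step{2} Let $\phi$ be a smooth real function whose derivatives of orders $1$ to $m$ are bounded by $C$. Set
$$
Q_{\pm a}(u,v)=Q(e^{\mp a\phi}u,e^{\pm a\phi}v).
$$
By Leibniz's rule, $Q_{\pm a}-Q$ is of lower order. The semigroup associated with $Q_a+i\xi V$ on $\W_R$ is $e^{a\phi}U_t^Re^{-a\phi}$.

Put $R_0=4(|x|+1)$. If $|x|\ge4$, take $\phi(z)=|x|(1-\chi_0(z/|x|))$. This function vanishes on the support of $f$ and equals $|x|$ on that of $g$. So \eqref{box} gives $\|\langle U_1^{R_0}f,g\rangle\|_\F\le CR_0^de^{Ca^N-a|x|}$. Choosing $a=\max(1,c|x|^{1/(N-1)})$ with $c$ small, we get
\begin{equation}\label{first}
\|\langle U_1^{R_0}f,g\rangle\|_\F\le Ce^{-c|x|^{N'}}.
\end{equation}
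For $|x|<4$, this follows from \eqref{box} with $K=0$ and $a=1$.

\Step{3} We now show that, for $R\ge R_0$,
\begin{equation}\label{diff}
\|\langle U_1^Rf,g\rangle-\langle U_1^{2R}f,g\rangle\|_\F\le Ce^{-cR^{N'}}.
\end{equation}
Put $\chi(z)=\chi_0(z/R)$ and $K_\chi(u,v)=Q(\chi u,v)-Q(u,\chi v)$. The terms of top order cancel, so $K_\chi$ satisfies \eqref{lower}. Its integrand vanishes on $\Omega_{R/2}$. Let $u_r=U_r^Rf$ and $v_r=(U^{2R}_{1-r})^*g$. Multiplication by $\chi$ maps $\W_{2R}$ into $\W_R$ and commutes with $V$. Hence $\frac{\mathrm{d}}{\mathrm{d}r}\langle\chi u_r,v_r\rangle=K_\chi(u_r,v_r)$ for $0<r<1$, and
\begin{equation}\label{duhamel}
\langle U_1^Rf,g\rangle-\langle U_1^{2R}f,g\rangle=\int_0^1K_\chi(u_r,v_r)\dd r.
\end{equation}

We express this integral as a single matrix element. Take $\phi(z)=R(1-\chi_0(2z/R))$, which vanishes on the supports of $f$ and $g$ and equals $R$ for $|z|\ge3R/8$. On $\W_R\oplus\W_{2R}$, consider the triangular form
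$$
\big((u,w),(u',w')\big)\longmapsto Q_a(u,u')+Q_{-a}(w,w')-K_\chi(u,w').
$$
It differs from $Q$ by a form of lower order. Add $i\xi V$ and run the associated semigroup from $(f,0)$. The first component is $e^{a\phi}u_r$. The second one, $w_r$, satisfies $w_0=0$ and
$$
\langle\partial_rw_r,w'\rangle=-Q_{-a}(w_r,w')-i\xi\langle Vw_r,w'\rangle+K_\chi(e^{a\phi}u_r,w'),\qquad w'\in\W_{2R}.
$$
The function $\tilde v_r=e^{a\phi}v_r$ satisfies $\tilde v_1=g$ and $\langle w,\partial_r\tilde v_r\rangle=Q_{-a}(w,\tilde v_r)+i\xi\langle Vw,\tilde v_r\rangle$ for $w\in\W_{2R}$. Therefore
$$
\frac{\mathrm{d}}{\mathrm{d}r}\langle w_r,\tilde v_r\rangle=K_\chi(e^{a\phi}u_r,e^{a\phi}v_r)=e^{2aR}K_\chi(u_r,v_r).
$$
So \eqref{duhamel} equals $e^{-2aR}\langle w_1,g\rangle$. By \eqref{box}, its norm is at most $CR^de^{Ca^N-2aR}$. The choice $a=\max(1,cR^{1/(N-1)})$ proves \eqref{diff}.

\Step{4} Add \eqref{first} and the estimates \eqref{diff} for $R=2^jR_0$, $0\le j<n$. This bounds $\|\langle U_1^{2^nR_0}f,g\rangle\|_\F$ by $Ce^{-c|x|^{N'}}$, uniformly in $n$. The union of the $\W_R$ is dense in $\W$, so Remark~\ref{rem-gal} and (F) finish the proof.
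\end{proof}

\subsection{The main result}

\begin{teo}\label{th-main}
Let $L$ be given by \eqref{form}. There are constants $C,c>0$, depending only on $N$, $d$ and $\kappa$, such that the following holds for every bounded real Borel function $V$ and every $t>0$.
\begin{enumerate}
\item[(i)] In any dimension, if the supports of $f,g\in L^2(\R^d)$ are at distance $\delta\ge0$, then
$$
\big\|\langle e^{-t(L+i\xi V)}f,g\rangle\big\|_\F\le C\exp\big(\!-c(\delta^N/t)^{\frac1{N-1}}\big)\|f\|\|g\|.
$$
\item[(ii)] If $d<N$, then for all $x,y\in\R^d$ there is a complex measure $\mu_{t,x,y}$ on $[t\inf V,t\sup V]$ such that
$$
p_{\xi V}(t;x,y)=\int e^{-i\xi s}\mu_{t,x,y}(\mathrm{d}s),\qquad
|\mu_{t,x,y}|(\R)\le\frac C{t^{d/N}}\exp\bigg(\!-c\,\Big(\frac{|x-y|^N}t\Big)^{\frac1{N-1}}\bigg).
$$
It is real if the coefficients of $L$ are real.
\end{enumerate}
In particular, for the pseudo-process driven by \eqref{EDP} and started at any point $x$, the couple $(T_V(t),X(t))$ has the signed distribution $\mu_{t,x,y}(\mathrm{d}s)\dd y$, whose total variation is bounded by a constant depending only on $N$.
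\end{teo}

\begin{proof}
The dilation $x\mapsto t^{1/N}x$ preserves the class \eqref{form}. It replaces $t$ by $1$ and $V$ by $tV(t^{1/N}\cdot)$. Since the constants do not depend on $V$, we may assume $t=1$.

For (i), cut $f$ and $g$ along a grid of cubes of diameter $1$, apply Proposition~\ref{prop-loc} to each pair of pieces, and sum by Schur's test.

For (ii), we have $d\le N-1$, so the Gagliardo--Nirenberg inequality gives
$$
\|u\|_\infty\le C\|u\|_\W^{d/N}\|u\|^{1-d/N}\le C\|u\|_\W^{1-1/N}\|u\|^{1/N}.
$$
Thus $\|f\|_*\le C\|f\|_{L^1}$. In Proposition~\ref{prop-loc}, let $f$ and $g$ be approximate identities at $y$ and $x$. The continuity of the kernel and (F) give the measure and its bound.

For complex $\xi$, the function $U_1(\xi)$ is entire and $\|U_1(\xi)\|\le\exp(\sup(V\,\Im\xi))$. By the Paley--Wiener theorem, the approximating measures are carried by $[\inf V,\sup V]$, and so is their limit. If the coefficients are real, then $p_{-\xi V}=\overline{p_{\xi V}}$, so the measure is real. Finally, the measures $\mu_{1,x,y}$ are uniformly bounded, are carried by a fixed interval, and have Fourier transforms continuous in $y$. They are thus weakly continuous in $y$ and can be integrated against $\mathrm{d}y$.
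\end{proof}

\begin{rem}
For $V=0$, part (ii) is the Gaussian estimate of Davies \cite{dav1}. For $N\ge4$ and measurable coefficients, that estimate can fail when $d>N$ (see \cite{dav2}), so (ii) requires a restriction on the dimension. We do not treat $d=N$. In every dimension, summing (i) over unit cubes shows that $T_V(t)$ has a distribution of finite variation as soon as $X(0)$ has a square integrable density with compact support.
\end{rem}

\begin{rem}\label{rem-lip}
Let $d=1$ and $N\ge4$. Then
\begin{equation}\label{GN}
\|u'\|_\infty\le C\|u\|_\W^{3/N}\|u\|^{1-3/N}\le C\|u\|_\W^{1-1/N}\|u\|^{1/N},
\end{equation}
so that $\|f-f(\cdot-h)\|_*\le C|h|\,\|f\|_{L^1}$. Proposition~\ref{prop-loc} then shows that the kernels $p_W(1;x,y)$ of $e^{-(L+iW)}$ are bounded and Lipschitz in $(x,y)$, uniformly over all bounded real functions $W$.
\end{rem}

\begin{ex}
Case $N=4$. Part (ii) applies to the biharmonic pseudo-process in dimensions $1$, $2$ and $3$. The sojourn time in any Borel set has a joint distribution with $X(t)$, and $|\mu_{t,x,y}|(\R)\le Ct^{-d/4}\exp(-c|x-y|^{4/3}t^{-1/3})$.
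\end{ex}

\subsection{Two limit theorems}

For signed measures, convergence of characteristic functions does not imply convergence against continuous test functions. A uniform bound on the total variation is also needed, and Theorem~\ref{th-main} provides it. Here $X$ is driven by \eqref{EDP} and starts at $0$.

\begin{cor}
Let $V$ be a bounded real Borel function.
\begin{enumerate}
\item[(a)] Assume that $\frac1r\int_0^rV\to1$ and $\frac1r\int_{-r}^0V\to0$ as $r\to\infty$. Then, for every bounded continuous $F$,
$$
\lim_{t\to\infty}\E\big[F\big(T_V(t)/t,\,X(t)/t^{1/N}\big)\big]=\E\big[F\big(T_{\ind_{[0,\infty)}}(1),X(1)\big)\big].
$$
The limit is the couple studied in \cite{cl1}. In particular $T_V(t)/t$ converges to the arcsine law.
\item[(b)] Assume that $V$ is integrable. Put $\alpha=1-1/N$ and $\gamma=(N\sin\frac\pi N)^{-1}\int V$. Let $M_\alpha$ be an ordinary Mittag-Leffler random variable, with moments $k!/\Gamma(1+k\alpha)$. Then, for every continuous $F$ vanishing at infinity,
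$$
\lim_{t\to\infty}\E\big[F(T_V(t)/t^\alpha)\big]=\E[F(\gamma M_\alpha)].
$$
\end{enumerate}
\end{cor}

\begin{proof}
(a) By scaling, the couple has the distribution of $(T_{V_t}(1),X(1))$ with $V_t=V(t^{1/N}\cdot)$. We have $V_t\to\ind_{[0,\infty)}$ weakly-$*$ in $L^\infty$, and the same holds for tensor powers. Hence the series \eqref{kac} converges to that of $\ind_{[0,\infty)}$. For each $y$, the measures in $s$ are bounded and carried by a fixed interval, so they converge weakly. The Gaussian bound allows us to integrate in $y$.

(b) We follow the moment computation of Darling and Kac \cite{dk}. Now $V_t=t^{1/N}V(t^{1/N}\cdot)$, which tends to $(\int V)\delta_0$. Integrate \eqref{kac} in $y$ and use $|p(r;x)|\le p(r;0)=\Gamma(1/N)/(N\pi r^{1/N})$ for domination. The characteristic functions tend to $\sum_k(-i\xi\gamma)^k/\Gamma(1+k\alpha)$. The bound on the total variation gives the conclusion.
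\end{proof}

\section{The case of two sojourn times}\label{sec-two}

In this section $d=1$, $N\ge4$ and $L=(-\Delta)^m$. Let $\mathcal{P}$ be the set of pairs $(S_1,S_2)$ of disjoint Borel subsets of $[-1,1]$, modulo null sets. It is complete for the $L^1$ distance between indicator functions. Up to the factor $p(1;0)$, the joint characteristic function of the two sojourn times, for the pseudo-bridge from $0$ to $0$ in time $1$, is
$$
\varphi_{S_1,S_2}(\xi_1,\xi_2)=p_{\xi_1\ind_{S_1}+\xi_2\ind_{S_2}}(1;0,0).
$$
By Theorem~\ref{th-main}, its restriction to each line through the origin has norm at most $C$.

\begin{teo}\label{th-two}
For all pairs in a dense $G_\delta$ subset of $\mathcal{P}$, the function $\varphi_{S_1,S_2}$ is not the Fourier transform of a complex measure on $\R^2$.
\end{teo}

\begin{proof}
We use the following consequence of Lemma~\ref{lem-TK} and Ascoli's theorem. Let $I$ be an open interval containing $0$. Suppose that the resolvents of contraction semigroups converge as in that lemma, with $L^2(I)\subset\mathcal{H}_\infty$, and that their kernels at time $1$ are uniformly bounded and Lipschitz on $I\times I$. Then the limit semigroup has a kernel with the same bounds there, and the values at $(0,0)$ converge. By Remark~\ref{rem-lip}, this applies to the semigroups $e^{-t(L+iW)}$, and then to their limits.

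\Step{1} By the resolvent identity, $\varphi_{S_1,S_2}(\xi_1,\xi_2)$ is thus continuous on $\mathcal{P}$. By (F), the sets $\mathcal{P}_n=\{\|\varphi_{S_1,S_2}\|_\F\le n\}$ are closed. By Baire's theorem, it suffices to show that their interiors are empty.

Suppose that $(S_1,S_2)$ is interior to $\mathcal{P}_n$. By density, we may assume that both sets are finite unions of non-degenerate closed intervals, and that $S=S_1\cup S_2$ does not meet an interval $I=(-\delta,\delta)$ with $0<\delta\le1$. Fix $z\in(0,\delta/2)$ and set
$$
\mathcal{V}=\{u\in\W:u=0\text{ on }S,\ u(z)=0\}.
$$
For $\eta\in\R$, let $L_\eta$ be the operator on $L^2(\R\setminus S)$ associated with the form $Q(u,v)+i\eta\,u'(z)\overline{v'(z)}$ on $\mathcal{V}$. Let $L_\infty$ be the operator associated with $Q$ on $\{u\in\mathcal{V}:u'(z)=0\}$. We denote by $\psi(\eta)$ the value at $(0,0)$ of the kernel of $e^{-L_\eta}$.

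\Step{2} For small $\varepsilon>0$, the pair
$$
S_1^\varepsilon=S_1\cup[z,z+\varepsilon),\qquad S_2^\varepsilon=S_2\cup[z+\varepsilon,z+2\varepsilon)
$$
belongs to $\mathcal{P}_n$. Put $r=\varepsilon^{-1/8}$ and make the invertible linear change of variables
$$
\xi_1^\varepsilon=\frac{r^2\xi_1}\varepsilon-\frac{r\xi_2}{\varepsilon^2},\qquad\xi_2^\varepsilon=\frac{r\xi_2}{\varepsilon^2}.
$$
We claim that, for $\xi_1\xi_2\ne0$,
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\varphi_{S_1^\varepsilon,S_2^\varepsilon}(\xi_1^\varepsilon,\xi_2^\varepsilon)=\psi(-\xi_2^2/\xi_1).
\end{equation}
Let $W_\varepsilon=\xi_1^\varepsilon\ind_{S_1^\varepsilon}+\xi_2^\varepsilon\ind_{S_2^\varepsilon}$. Since $m\ge2$, the space $\W$ embeds in $C^{1,1/2}$. Taylor's formula gives
\begin{equation}\label{taylor}
\int_z^{z+2\varepsilon}W_\varepsilon\,u\bar v\dd x=r^2\xi_1(u\bar v)(z)+r\xi_2(u\bar v)'(z)+O\big(\varepsilon^{3/8}\|u\|_\W\|v\|_\W\big).
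\end{equation}
Fix $f\in L^2(\R\setminus S)$ and let $u_\varepsilon=(1+L+iW_\varepsilon)^{-1}f$, that is,
\begin{equation}\label{weak}
\langle u_\varepsilon,v\rangle+Q(u_\varepsilon,v)+i\langle W_\varepsilon u_\varepsilon,v\rangle=\langle f,v\rangle,\qquad v\in\W.
\end{equation}
The identity $\|u_\varepsilon\|^2+Q(u_\varepsilon,u_\varepsilon)=\Re\langle f,u_\varepsilon\rangle$ shows that $u_\varepsilon$ is bounded in $\W$. Let $u$ be a weak limit along a subsequence. We use three kinds of test functions in \eqref{weak}.
\begin{itemize}
\item Take $v$ supported in the interior of $S_1$ or of $S_2$. As $|\xi_1^\varepsilon|,|\xi_2^\varepsilon|\to\infty$, we find $u=0$ on $S$.
\item Take $v$ supported in $I$, with $v(z)=1$ and $v'(z)=0$. By \eqref{taylor}, $r^2\xi_1u_\varepsilon(z)+r\xi_2u_\varepsilon'(z)$ is bounded. Hence $ru_\varepsilon(z)\to-\xi_2u'(z)/\xi_1$. In particular $u(z)=0$, so $u\in\mathcal{V}$.
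\item Take $v\in\mathcal{V}$. Then $\langle W_\varepsilon u_\varepsilon,v\rangle=r\xi_2u_\varepsilon(z)\overline{v'(z)}+o(1)\to\eta\,u'(z)\overline{v'(z)}$, where $\eta=-\xi_2^2/\xi_1$.
\end{itemize}
It follows that $u=(1+L_\eta)^{-1}f$, whatever the subsequence. The convergence is strong, because
$$
\|u_\varepsilon\|^2+Q(u_\varepsilon,u_\varepsilon)\longrightarrow\Re\langle f,u\rangle=\|u\|^2+Q(u,u).
$$
So the resolvents converge, and \eqref{limit} follows.

\Step{3} As functions of $(\xi_1,\xi_2)$, the terms on the left of \eqref{limit} have norm at most $n$. By (F), $\psi(-\xi_2^2/\xi_1)$ agrees almost everywhere with a continuous function on $\R^2$. That function is invariant under the dilations $(\xi_1,\xi_2)\mapsto(\lambda^2\xi_1,\lambda\xi_2)$. Letting $\lambda\to0$, we see that it is constant. So $\psi$ is constant almost everywhere.

The resolvents $(1+L_\eta)^{-1}$ converge strongly to $(1+L_0)^{-1}$ as $\eta\to0$, and to $(1+L_\infty)^{-1}$ as $\eta\to\infty$. This follows from the compactness argument of Step~2, since $\eta u'(z)$ stays bounded for $u=(1+L_\eta)^{-1}f$. We conclude that
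\begin{equation}\label{equal}
\psi(0)=\psi(\infty)\qquad\text{for every }z\in(0,\delta/2).
\end{equation}

\Step{4} The operators $L_0$ and $L_\infty$ are self-adjoint and non-negative. Thus
$$
\psi(\eta)=\sup_{\|f\|=1}\big|(e^{-L_\eta/2}f)(0)\big|^2\qquad\text{for }\eta\in\{0,\infty\}.
$$
If $\|f\|=1$, the function $u=e^{-L_\infty/2}f$ satisfies $\|u\|_\W\le C$ and $u(z)=u'(z)=0$. So $|u(0)|\le z^{3/2}\|u''\|$, and $\psi(\infty)\le Cz^3$.

To bound $\psi(0)$ from below, take $u(x)=(x-z)\chi_0(x/\delta)$. Then $u\in\mathcal{V}$, $|u(0)|=z$ and $\|u\|_\W\le C_\delta$, where constants with index $\delta$ do not depend on $z$. Write $u=u_1+u_2$ along the spectral subspaces of $L_0$ for $[0,M]$ and $(M,\infty)$. We have $u_2\in\mathcal{V}$, $\|u_2\|_\W\le C_\delta$ and $\|u_2\|\le C_\delta M^{-1/2}$. By \eqref{GN}, we can choose $M$, independently of $z$, so that $\|u_2'\|_\infty\le1/2$. Then $|u_2(0)|\le z/2$ and $|u_1(0)|\ge z/2$. Since $\|e^{L_0/2}u_1\|\le C_\delta e^{M/2}$, we obtain $\psi(0)\ge c_\delta z^2$. For small $z$, the two bounds contradict \eqref{equal}.
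\end{proof}

\begin{rem}
Taking limits of rescaled Fourier multipliers is a classical way of disproving $L^1$ bounds; see for instance Brenner \cite{bren}. For $N=2$ every joint distribution exists, and the proof breaks down because $u'(z)$ is not defined on $\W$.
\end{rem}

\section{Appendix}\label{sec-app}

We recall the Trotter--Kato theorem (see \cite[Chap.~IX]{kato}) in a form that allows the spaces to vary.

\begin{lem}\label{lem-TK}
Let $U^n_t$ and $U_t$ be strongly continuous contraction semigroups on closed subspaces $\mathcal{H}_n$ and $\mathcal{H}_\infty$ of a Hilbert space, extended by zero on the orthogonal complements. Let $G_n=\int_0^\infty e^{-t}U_t^n\dd t$ and $G=\int_0^\infty e^{-t}U_t\dd t$. If $G_nf\to Gf$ for all $f\in\mathcal{H}_\infty$, then $U_t^nf\to U_tf$ for all $f\in\mathcal{H}_\infty$ and $t>0$.
\end{lem}

\begin{proof}
Let $f\in\mathcal{H}_\infty$. Differentiating $r\mapsto U^n_{t-r}G_nU_rGf$ gives
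$$
G_n(U_t-U_t^n)Gf=\int_0^tU^n_{t-r}(G-G_n)U_rf\dd r,
$$
which tends to zero by dominated convergence. Hence
$$
(U_t-U^n_t)G^2f=(G-G_n)U_tGf+G_n(U_t-U_t^n)Gf+U_t^n(G_n-G)Gf\longrightarrow0.
$$
The vectors $G^2f$ are dense in $\mathcal{H}_\infty$.
\end{proof}

\begin{rem}\label{rem-gal}
Restrict a closed, densely defined sectorial form with non-negative real part to an increasing sequence of closed subspaces of its domain, whose union is dense for the form norm. By C\'ea's lemma on Galerkin approximations, the resolvents converge strongly. By Lemma~\ref{lem-TK}, so do the semigroups.
\end{rem}

\end{document}
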